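\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rem}{\mathsf{R}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal Hamilton--Jacobi equations without ellipticity]
{Maximal and Lipschitz Regularity for Nonlocal Hamilton--Jacobi Equations without Ellipticity}
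\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove gradient estimates for Hamilton--Jacobi equations with a Hamiltonian behaving like $b(x)|Du|^m$, $m>1$, and a general $x$-dependent integro--differential diffusion. No ellipticity is assumed.
The first result is maximal Lebesgue regularity: if the right-hand side is bounded below, its $L^q$ norm controls that of $|Du|^m$ in the interior, for every finite $q>\max(1,N/m)$. For the periodic model equation, the constant is the same for all L\'evy generators, and this uniform estimate is false when $1<q\le N/m$.
The second result is that bounded viscosity solutions are Lipschitz continuous when the data are H\"older continuous and the Hamiltonian is strongly convex for large gradients.
In both results the L\'evy measures need only be $\gamma$-H\"older continuous in $x$ at order $\sigma$, with $\gamma>\sigma-1$. This threshold cannot be lowered.
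\end{abstract}

\maketitle

\section{Introduction}

This paper is about gradient estimates for the Hamilton--Jacobi equation
\begin{equation}\label{eq:stat}
\lambda u-\I u+H(x,Du)=f\qquad\text{in }\R^N,
\end{equation}
where $\lambda\ge0$, the Hamiltonian grows like $|p|^m$ with $m>1$, and
\[
\I u(x)=\int_{\R^N}\big(u(x+z)-u(x)-\1_B(z)Du(x)\cdot z\big)\,\nu_x(dz)
\]
is built on a family of L\'evy measures $(\nu_x)_{x\in\R^N}$. We also treat the evolution equation
\begin{equation}\label{eq:par}
\partial_tu+\lambda u-\Lc u+H(x,Du)=f,\qquad \Lc u=\Tr(A(x)D^2u)+\beta\cdot Du+\I u,
\end{equation}
with $A\ge0$ and $\beta\in\R^N$. The measures may be singular and nonsymmetric, and both they and $A$ may vanish anywhere.

Such equations describe jump diffusions whose drift is controlled at a superlinear cost. The example to keep in mind is
\begin{equation}\label{eq:model}
H(x,p)=b(x)|p|^m,\qquad \inf b>0 .
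\end{equation}
We ask two questions. Does $|Du|^m$ inherit the integrability of $f$? Is $u$ Lipschitz continuous when the data are regular? Our starting point is the recent work of Ciomaga, L\^e, Ley and Topp \cite{CLLT}, which leaves the second question open for degenerate operators. We first review what is known, according to the term of the equation that produces the regularity.

\subsection*{Regularization through ellipticity.}
The Ishii--Lions method \cite{IL} gives H\"older and Lipschitz estimates for weakly elliptic nonlocal equations, under restrictions on the growth of $H$ \cite{BCI,BCCI,CGT}. These restrictions are removed in \cite[Theorem 2.4]{CLLT}. There the measures are Lipschitz continuous in $x$ and nondegenerate on cones around every direction.

The first question is the maximal regularity problem of P.-L.~Lions. For $-\Delta u+|Du|^m=f$, Cirant and Goffi \cite{CG} proved maximal regularity for $q>\max(2,N(m-1)/m)$. Parabolic versions are in \cite{CGpar,Cirant}, and endpoint results in \cite{Kong,KZ}. Goffi \cite{Goffi} treated the fractional heat operator of order larger than one, for a restricted range of $m$. All these proofs use the ellipticity of the diffusion.

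\subsection*{Regularization through the Hamiltonian.}
When $m$ exceeds the order of the diffusion, subsolutions are H\"older continuous however degenerate the diffusion is \cite{CDLP,BKLT}. For solutions, the weak Bernstein method \cite{Barles} yields Lipschitz bounds when $A^{1/2}$ is Lipschitz continuous \cite{CDLP}, and for L\'evy--It\^o operators with Lipschitz jumps \cite{BLT}. For general measures that are Lipschitz continuous in $x$ at order $\sigma\in(1,2)$, \cite[Theorem 2.2]{CLLT} gives the H\"older exponent $(m-\sigma+1)/m$, and the authors ask whether it is optimal. They also construct non-Lipschitz solutions for measures that are $\gamma$-H\"older continuous with $\gamma<\sigma-1$.

Less is known about integrability. For first order evolution equations with $f\ge0$ in $L^q$, $q>1+N/m$, Cardaliaguet, Porretta and Tonon \cite{CPT} proved that $Du\in L^{m(1+\varepsilon)}_{\rm loc}$ for a small $\varepsilon>0$. They assume no continuity of $H$, and show that $\varepsilon$ must be small in that generality.

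\subsection*{Our contribution.}
Our first result is that maximal regularity needs no ellipticity when $f$ is bounded below. Theorem~\ref{thm:Sob} is an interior estimate of $|Du|^m$ in $L^q$, for every finite $q>\max(1,N/m)$. For constant coefficients it has the following consequence (Theorem~\ref{thm:univ}). If $\Lc$ is the generator of \emph{any} L\'evy process and $u$ is periodic, then
\[
\lambda u-\Lc u+|Du|^m=f\ge0\qquad\Longrightarrow\qquad
\big\||Du|^m\big\|_{L^q}\le C(N,m,q)\,\|f\|_{L^q}.
\]
The same holds for the evolution equation with zero initial datum. Thus a single constant serves for first order equations, degenerate second order equations, fractional Laplacians of all orders and operators with atomic jumps. The condition $q>N/m$ is necessary for this.

Our second result, Theorem~\ref{thm:Lip}, answers the question of \cite{CLLT} for \eqref{eq:model}, and for Hamiltonians that are strongly convex at infinity: solutions are Lipschitz continuous. Neither ellipticity nor a L\'evy--It\^o structure is needed. The data may be merely H\"older continuous, and the measures may be $\gamma$-H\"older continuous for any $\gamma>\sigma-1$, which is the threshold of the counterexample in \cite{CLLT}.

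Since $\Lc$ has no scaling and no smoothing effect, we use only the fact that it satisfies the maximum principle and almost commutes with translations. We apply it to suprema of combinations of translates of $u$, and integrate. A first supremum, the distance from $u$ to its lower Lipschitz envelope, controls $Du$ in terms of $f$ and of a one-sided maximal function of second differences. A second supremum shows that this maximal function is small. The Lipschitz estimate comes from an iteration on the slope of the envelopes.

Several ingredients are borrowed. Truncating at a Lipschitz level and integrating over the levels goes back to \cite{AF,Lewis}. Integrating a supremum over its positivity set is the idea of Garsia's proof of the maximal ergodic lemma \cite{Garsia}. The use of three points is classical for semiconcavity \cite{IL}, and semiconcavity under H\"older data appears in \cite{CC}. The coupling of L\'evy measures follows \cite{BCI,GMS}.

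\subsection*{Organization of the paper.}
Section~\ref{sec:main} contains the assumptions and the statements. Section~\ref{sec:Sob} proves the integral estimates for classical solutions. Section~\ref{sec:Lip} deals with viscosity solutions and proves the Lipschitz estimate. Section~\ref{sec:cex} gives the counterexample for $q\le N/m$.

\section{Assumptions and main results}\label{sec:main}

\subsection{Notations}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $B=B_1$ and $Q_r=B_r\times(0,T)$. Space-time integrals are taken with respect to $dx\,dt/T$, and $\|g\|_{p,r}$ is the corresponding $L^p(Q_r)$ norm. If $g$ does not depend on $t$, this is its $L^p(B_r)$ norm. We set $\osc u=\sup_t\osc_{\R^N}u(\cdot,t)$ and
\[
\Rem_z\varphi(x)=\varphi(x+z)-\varphi(x)-D\varphi(x)\cdot z .
\]
The operator $\Lc$ with coefficients frozen at $x$ is denoted by $\Lc_x$, and $\Pc=\partial_t-\Lc$. Finally, $\phi$ is a smooth probability density supported in $B$, and $\phi_r=r^{-N}\phi(\cdot/r)$.

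\subsection{Assumptions}

\paragraph{\bf Assumptions on the operator.}
\begin{itemize}
\item[(L1)] $\int\min(1,|z|^2)\,\nu_x(dz)\le K$ for all $x$. The matrix $A(x)$ is symmetric and nonnegative, and $\|A\|_\infty+\operatorname{Lip}A\le K$.
\item[(L2)] $\sup_x\nu_x(B_R^c)\to0$ as $R\to\infty$.
\item[(L3)] There are $\sigma\in(1,2)$ and $\gamma\in(\sigma-1,1]$ such that
\[
|\nu_x-\nu_y|(B_r^c)\le K|x-y|^\gamma r^{-\sigma}\qquad\text{for all }x,y\in\R^N,\ 0<r\le1 .
\]
\end{itemize}
The families considered in the regularity theorems of \cite{CLLT}, of any order, satisfy these conditions with $\gamma=1$. We put $\tau=\gamma+1-\sigma\in(0,1)$. Summing (L3) over dyadic shells gives
\begin{equation}\label{eq:TV}
\int_B\min\Big(\frac{|z|^2}{d},|z|\Big)\,|\nu_x-\nu_y|(dz)\le C(K,\sigma)\,d^{\tau}\qquad\text{if }|x-y|\le d\le1 .
\end{equation}

\paragraph{\bf Assumptions on the Hamiltonian.} Let $m>1$.
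\begin{itemize}
\item[(H0)] $H$ is bounded and uniformly continuous on $\R^N\times B_R$ for every $R$.
\item[(H1)] $|p|^{-m}H(x,p)\to b(x)$ as $|p|\to\infty$, uniformly in $x$, and $0<b_0\le b\le b_1$.
\item[(H2)] There are $c_H,R_0>0$ such that, for $|p|\ge R_0$, $|p'|\le|p|$ and $\mu\in[\frac34,1]$,
\[
\mu H(x,p)+(1-\mu)H(x,p')-H\big(x,\mu p+(1-\mu)p'\big)\ge c_H(1-\mu)|p|^{m-2}|p-p'|^2 .
\]
\item[(H3)] There are $C_H,\tau'>0$ such that $|H(x,p)-H(y,p)|\le C_H|x-y|^{\tau'}(1+|p|^m)$.
\end{itemize}
Under (H0)--(H1), $b$ is uniformly continuous. Conditions (H0)--(H2) hold for
\[
H(x,p)=b(x)|p|^m+a_1(x)|p|^l+a_2(x)\cdot p,\qquad 0<l<m,\quad \inf b>0,
\]
with bounded, uniformly continuous coefficients. Here $a_1$ may change sign, so $H$ need not be convex. Condition (H3) holds if the coefficients are H\"older continuous.

\subsection{Main results}

\begin{definition}
A bounded upper semicontinuous function $u$ is a \emph{viscosity subsolution} of \eqref{eq:stat} if the following holds. Whenever $0<\delta<1$, $\varphi$ is $C^2$ near $\overline{B_\delta(x)}$ and $u-\varphi$ attains its maximum over $B_\delta(x)$ at $x$, we have, with $p=D\varphi(x)$,
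\[
\lambda u(x)+H(x,p)-f(x)\le\int_{B_\delta}\Rem_z\varphi(x)\,\nu_x(dz)+\int_{B_\delta^c}\big(u(x+z)-u(x)-\1_B(z)p\cdot z\big)\nu_x(dz).
\]
Supersolutions are defined symmetrically. A solution is a bounded continuous function that is both; see \cite{BI}.
\end{definition}

\begin{theorem}[Sobolev regularity]\label{thm:Sob}
Let $\lambda\ge0$ and $\max(1,N/m)<q<\infty$. Assume {\rm(L1), (L3), (H0)} and {\rm(H1)}.
\begin{itemize}
\item[(i)] Let $f$ be continuous. Let $u\in C_b(\R^N\times[0,T])$ be of class $C^{2,1}$ on $\overline{Q_2}$ and solve \eqref{eq:par} there. Then $\|Du\|_{mq,1}\le C\Theta$, where
\[
\Theta=1+\osc u+\|Du(\cdot,0)\|_{L^\infty(B_2)}+\big(\|f^+\|_{q,2}+\|f^-\|_{\infty,2}+|\beta|\osc u\big)^{1/m}.
\]
If $u$ does not depend on $t$, the term containing $Du(\cdot,0)$ can be omitted.
\item[(ii)] Assume also {\rm(L2), (H2)} and $f\in{\rm BUC}(\R^N)$. Then every viscosity solution of \eqref{eq:stat} belongs to $W^{1,mq}_{\rm loc}(\R^N)$, and
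\[
\|Du\|_{L^{mq}(B_1)}\le C\Big(1+\osc u+\|f^+\|_{L^q(B_2)}^{1/m}+\|f^-\|_{L^\infty(B_2)}^{1/m}\Big).
\]
\end{itemize}
The constant $C$ depends only on $N,m,q,K,\sigma,\gamma$ and $H$.
\end{theorem}

In the next statement, norms are taken on one period cell, and averaged in time.

\begin{theorem}[Maximal regularity, uniformly in the diffusion]\label{thm:univ}
Let $m>1$ and $1<q<\infty$. If $q>N/m$, there is $C=C(N,m,q)$ with the following property. Let $\Lc$ have constant coefficients $A\ge0$, $\beta$, $\nu$, where $\nu$ is any L\'evy measure, and let $\lambda\ge0$. Let $u\in C^{2,1}(\R^N\times[0,T])$ be $\Z^N$-periodic in $x$, and either independent of $t$ or zero at $t=0$. If
\[
\partial_tu+\lambda u-\Lc u+|Du|^m=f\ge0,
\]
then
\[
\big\||Du|^m\big\|_{L^q}+\|\partial_tu+\lambda u-\Lc u\|_{L^q}\le C\|f\|_{L^q}.
\]
If $q\le N/m$, no such constant exists, even for time-independent $u$.
\end{theorem}

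\begin{theorem}[Lipschitz regularity]\label{thm:Lip}
Let $\lambda\ge0$. Assume {\rm(L1)--(L3), (H0), (H2)} and {\rm(H3)}, and let $f$ be bounded and H\"older continuous. Then every viscosity solution of \eqref{eq:stat} is Lipschitz continuous, and
\[
\|Du\|_{L^\infty(\R^N)}\le C(1+\osc u).
\]
The constant depends only on the constants in {\rm(L3), (H2), (H3)} and on the H\"older exponent and seminorm of $f$.
\end{theorem}

\begin{remark}
(a) The threshold $\sigma-1$ cannot be lowered in Theorems~\ref{thm:Sob}(ii) and~\ref{thm:Lip}. Let $m>1$, $\sigma\in(1,2)$, and let $\gamma<\sigma-1$ be close to $\sigma-1$. Then \cite[Proposition 5.6]{CLLT} gives a bounded solution on $\R$, with $H=|p|^m$, Lipschitz $f$ and $\gamma$-H\"older measures, that is a positive multiple of $x_+^\theta$ near $0$, with $\theta<1$. Its derivative is not in $L^{mq}_{\rm loc}$ for large $q$. We do not treat the case $\gamma=\sigma-1$.

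(b) The lower bound on $f$ cannot be dropped. For the Laplacian and signed $f$, maximal regularity fails at $q=N(m-1)/m$ when this number exceeds one \cite{CG}. For $m>2$ this exponent is larger than $N/m$.

(c) Our assumptions on $H$ and those of \cite{CLLT} both cover \eqref{eq:model}, but neither set contains the other. We make no claim for Hamiltonians that are only convex along rays.
\end{remark}

\section{Proof of Sobolev regularity -- Theorems~\ref{thm:Sob}(i) and~\ref{thm:univ}}\label{sec:Sob}

Put $P=mq$, so that $P>\max(m,N)$. The main step is the following estimate at unit scale.

\begin{prop}\label{prop:unit}
For every $\varepsilon>0$ there is $\kappa\in(0,b_0)$, depending only on $\varepsilon,N,m,q,b_0,b_1$, with the following property. Assume {\rm(L1)} and {\rm(L3)}, with all $\nu_x$ concentrated on $B$. Let $b_0\le b\le b_1$ with $\operatorname{Lip}b\le K$. Let $u\in C_b(\R^N\times[0,T])$ be of class $C^{2,1}$ on $\overline{Q_{16}}$ and satisfy there
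\begin{equation}\label{eq:ineq}
-\Lambda-\kappa|Du|^m\le\Pc u+\lambda u+b|Du|^m\le g+\Lambda+\kappa|Du|^m,
\end{equation}
where $\lambda\ge0$, $g\ge0$ is continuous, and $\Lambda\ge1+|\beta|\osc u$ is a constant. Then
\[
\|Du\|_{P,1}^P\le\varepsilon\|Du\|_{P,16}^P+C'\Big(\osc u+\ell_0+(\Lambda+\|g\|_{q,16})^{1/m}\Big)^P .
\]
Here $\ell_0=0$ if $u$ does not depend on $t$, and $\ell_0=\|Du(\cdot,0)\|_{L^\infty(B_{16})}$ otherwise. The constant $C'$ depends only on $\varepsilon,N,m,q,b_0,b_1,K,\sigma,\gamma$.
\end{prop}

We work under these hypotheses until the proposition is proved. Constants $c,C$ depend only on $N,m,q,b_0,b_1$. Constants $C'$ may also depend on $K,\sigma,\gamma$ and on the small parameters $\varepsilon,\eta,\theta,\zeta,\kappa$ below. The time variable is usually omitted.

Fix $s\in(N,P)$ and $\alpha=1-N/s$. Define the maximal functions in space
\[
\M\varphi(x)=\sup_{0<r\le4}\fint_{B_r(x)}|\varphi|,\qquad
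\M_s\varphi=(\M|\varphi|^s)^{1/s},\qquad G=\M_s|Du|,\qquad\Gamma=\M_sG .
\]
Then $|Du|\le G\le\Gamma$ on $Q_4$, and $\|\Gamma\|_{P,4}\le C\|Du\|_{P,16}$. Morrey's inequality reads
\begin{equation}\label{eq:Morrey}
|\varphi(y)-\varphi(y')|\le C|y-y'|^\alpha r^{1-\alpha}\M_s|D\varphi|(x)\qquad\text{for }y,y'\in\overline{B_r(x)},\ r\le4 .
\end{equation}
Fix $\omega\in C_c^\infty(B_2)$ with $0\le\omega\le1$ and $\omega=1$ on $B_1$.

\subsection*{Estimates of the nonlocal terms}

\begin{lemma}[Coupling]\label{lem:coup}
Let $x,y\in B_3$ with $|x-y|\le d\le1$. Let $V$ be continuous and twice differentiable at $x$, and let $\Phi$ be $C^2$ near $(x,y)$. Suppose that $V(x')+u(y')-\Phi(x',y')$ has a global minimum at $(x,y)$, and that
\[
|\Rem_{(z,z')}\Phi(x,y)|\le J\min\big(|(z,z')|^2/d,\,|(z,z')|\big)\qquad\text{for }z,z'\in B .
\]
Then, with $\Psi(z)=\Phi(x+z,y+z)$,
\[
\Lc V(x)+\Lc u(y)\ge\Lc_x\Psi(0)-C'J .
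\]
\end{lemma}

\begin{proof}
We have $(DV(x),Du(y))=D\Phi(x,y)$. So the drift terms agree, and
\begin{equation}\label{eq:coup}
\Rem_zV(x)+\Rem_{z'}u(y)\ge\Rem_{(z,z')}\Phi(x,y).
\end{equation}
Integrate this at $(z,z)$ against $\nu_x\wedge\nu_y$, at $(z,0)$ against $(\nu_x-\nu_y)^+$, and at $(0,z)$ against $(\nu_x-\nu_y)^-$. By \eqref{eq:TV}, the sum gives $\I V(x)+\I u(y)\ge\int\Rem_z\Psi(0)\,\nu_x(dz)-C'J$.

Let $\Sigma_x=A(x)^{1/2}$. Take $(z,z')=(r\Sigma_xe_i,r\Sigma_ye_i)$ in \eqref{eq:coup}, let $r\to0$ and sum over $i$. This gives
\[
\Tr(A(x)D^2V(x))+\Tr(A(y)D^2u(y))\ge\Tr\left[\begin{pmatrix}A(x)&\Sigma_x\Sigma_y\\ \Sigma_y\Sigma_x&A(y)\end{pmatrix}D^2\Phi(x,y)\right].
\]
Since $|D^2\Phi(x,y)|\le2J/d$, it remains to see that each block differs from $A(x)$ by at most $C'd$. Put $X=\Sigma_y-\Sigma_x$. Then $\Sigma_x\Sigma_y-A(x)=\Sigma_xX$ and $A(y)-A(x)=\Sigma_xX+X\Sigma_y$. If $e,e'$ are eigenvectors of $\Sigma_x,\Sigma_y$, whose eigenvalues are nonnegative, it follows that $|e\cdot\Sigma_xXe'|\le|e\cdot(A(y)-A(x))e'|$. Hence $|\Sigma_xX|\le C'd$.
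\end{proof}

The operator $\I$ is not in divergence form. The next lemma replaces integration by parts.

\begin{lemma}[One dyadic shell]\label{lem:shell}
Let $S=\{r\le|z|<2r\}$ with $r\le\frac12$. Let $(\pi_y)$ be finite signed measures on $S$, continuous in $y$ in total variation and zero for $y\notin B_{5/2}$. For $\varphi$ Lipschitz continuous on $B_8$, set
\[
I(y)=\int_S\Rem_z\varphi(y)\,\pi_y(dz),\qquad e(y)=r\sup_{|y'-y|\le3r}|\pi_{y'}-\pi_y|(S).
\]
Then $|\int I\,dy|\le C\int e\,\M_s|D\varphi|\,dy$. If $\pi_y\ge0$ and $\varphi\ge0$, then also
\[
\int_{\{\varphi>0\}}I\,dy\le C\int_{\{\varphi>0\}}e\,\M_s|D\varphi|\,dy .
\]
\end{lemma}

\begin{proof}
Define $\tilde I$ like $I$, with $\pi_y$ replaced by $\int\phi_r(y-y')\pi_{y'}\,dy'$. By \eqref{eq:Morrey}, for a.e.\ $y$ and all $z\in S$ we have $|\Rem_z\varphi(y)|\le Cr\M_s|D\varphi|(y)$. Therefore $|I-\tilde I|\le Ce\,\M_s|D\varphi|$ a.e.

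Write $\Rem_z\varphi(y)=\int_0^1(D\varphi(y+\vartheta z)-D\varphi(y))\cdot z\,d\vartheta$ and change variables. We get $\int\tilde I=\int D\varphi\cdot\mathbf b$, where
\[
\mathbf b(y)=\int_{\R^N}\int_S\int_0^1z\,\big[\phi_r(y-\vartheta z-y')-\phi_r(y-y')\big]\,d\vartheta\,\pi_{y'}(dz)\,dy' .
\]
The bracket vanishes for $|y'-y|>3r$ and has zero integral in $y'$. So $\pi_{y'}$ can be replaced by $\pi_{y'}-\pi_y$, and $|\mathbf b|\le4e$. This proves the first bound. Under the sign conditions, $D\varphi=0$ and $\tilde I\ge0$ a.e.\ on $\{\varphi=0\}$. Hence $\int_{\{\varphi>0\}}\tilde I\le4\int_{\{\varphi>0\}}e|D\varphi|$, which proves the second.
\end{proof}

\begin{lemma}\label{lem:int}
{\rm(a)} Let $x\in B_2$ and $0<d\le\frac12$. Let $\chi\in C^1_c(B_d(x))$ satisfy $|\chi|+d|D\chi|\le Jd^{-N}$. Then
\[
\Big|\int\chi(y)\,(\Lc_y-\Lc_x)u(y)\,dy\Big|\le C'J\,\Gamma(x).
\]
{\rm(b)} Let $w$ be Lipschitz continuous on $\overline{Q_8}$ and semiconvex in $x$, uniformly in $t$. Suppose $0\le w\le\osc u$ and $w(\cdot,0)\le w(\cdot,T)$. Let $E=\{w>0\}\cap Q_4$. Then, with derivatives understood pointwise a.e.,
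\[
\int_E\omega\,\Pc w\ge-C'\int_E\big(\M_s|Dw|+\Lambda\big).
\]
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}$, $j\ge1$, and let $S_j$ be the corresponding shells.

(a) For the second order term, integrate by parts once and use $|D(\chi(A-A(x)))|\le C'Jd^{-N}$. For the nonlocal term, take $\pi_y=\chi(y)(\nu_y-\nu_x)$ on $S_j$. If $r_j\le d$, then (L3) gives
\[
e\le C'Jd^{-N}r_j^{1-\sigma}\big(r_j^\gamma+r_jd^{\gamma-1}\big)\1_{B_{4d}(x)}\le C'Jd^{-N}r_j^\tau\,\1_{B_{4d}(x)}.
\]
By Lemma~\ref{lem:shell}, the shell contributes at most $C'Jr_j^\tau\Gamma(x)$. If $r_j>d$, then directly $|I|\le C'|\chi|d^\gamma r_j^{1-\sigma}G\le C'|\chi|r_j^\tau G$, which gives the same bound. Now sum over $j$.

(b) Almost everywhere on $\{w=0\}$ we have $\partial_tw=0$, $Dw=0$ and $D^2w\ge0$. Thus $\int_E\omega\,\partial_tw\ge0$, and $\int_E\omega\,\beta\cdot Dw=-\int w\,\beta\cdot D\omega\le C\Lambda|E|$. The singular part of the distributional Hessian of $w$ is nonnegative, so
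\[
\int_E\omega\Tr(AD^2w)\le-\int\operatorname{div}(\omega A)\cdot Dw\le C'\int_E|Dw| .
\]
Finally, apply the second part of Lemma~\ref{lem:shell} with $\pi_y=\omega(y)\nu_y$ on $S_j$. The corresponding functions satisfy $e_j(y)\le C(Kr_j^\tau+r_j^2\nu_y(S_j))\1_{B_4}(y)$, so $\sum_je_j\le C'$. The sum over $j$ commutes with the integral by monotone convergence, because semiconvexity bounds $\Rem_zw$ below by a multiple of $-|z|^2$.
\end{proof}

\subsection*{The two envelopes}
We use levels $a\ge a_0:=C'(1+\osc u)+\ell_0$, with $C'$ large. The remainder terms will be bounded by
\[
\mathcal R=\int_{Q_4}F\,\Gamma^{P-m}+a_0^P,\qquad F=\M g+\Gamma+\Lambda .
\]
The one-sided maximal function of second differences is
\[
Z_0(x)=\sup_{0<|h|\le1}\frac{\big(u(x)-2u(x+h)+u(x+2h)\big)^+}{|h|}.
\]

\begin{lemma}[Estimate of the gradient]\label{lem:grad}
We have
\[
\int\omega|Du|^P\le C\kappa\int_{Q_4}\Gamma^P+C\int\omega\,\Gamma^{P-1}Z_0+C'\mathcal R .
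\]
\end{lemma}

\begin{proof}
For $a\ge a_0$, let
\[
v(x)=\inf_y\{u(y)+a|x-y|\},\qquad w=u-v,\qquad E=\{w>0\}\cap Q_4 .
\]
Only points with $|x-y|\le\osc u/a$ matter in the infimum. We choose $a_0$ so that $\osc u/a_0\le\min(\frac12,\kappa/(1+K))$. Then $v$ is an infimum of small translates of $u$ plus constants. So it is Lipschitz continuous on $\overline{Q_8}$ and semiconcave in $x$, and the same representation shows that $w$ is semiconvex. Either $w$ does not depend on $t$, or $w(\cdot,0)=0$ because $a\ge\ell_0$. Thus Lemma~\ref{lem:int}(b) applies.

Let $(x,t)\in E$, let $y$ attain the infimum, and put $d=|x-y|>0$. From $ad<u(x)-u(y)$ and \eqref{eq:Morrey} we get $a<C\Gamma$ on $E$. Hence $\M_s|Dw|\le G+a\le C\Gamma$ on $E$. At a.e.\ point of $E$,
\[
Dv(x)=Du(y)=a\,\frac{x-y}{d},\qquad\partial_tv(x)=\partial_tu(y),\qquad\Delta v(x)\le\frac{(N-1)a}{d}.
\]
For $x\in B_2$, Lemma~\ref{lem:coup} with $V=-v$ and $\Phi(x',y')=-a|x'-y'|$ gives $\Pc v(x)\ge\Pc u(y)-C'a$. Use the upper bound in \eqref{eq:ineq} at $x$ and the lower bound at $y$. Since $u(x)>u(y)$ and $|b(x)-b(y)|\le\kappa$,
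\[
\Pc w+b\,(|Du|^m-a^m)\le C\kappa\Gamma^m+C'F\qquad\text{a.e. in }E\cap Q_2 .
\]
By Lemma~\ref{lem:int}(b),
\begin{equation}\label{eq:Kato}
\int_E\omega b\,(|Du|^m-a^m)\le\int_E\big(C\kappa\Gamma^m+C'F\big).
\end{equation}

On $E$ we have $|Dv|=a$. The strict convexity of $|p|^m$ therefore gives
\[
|Du|^m-a^m\ge c|Du|^m\1_{\{|Du|>2a\}}+ma^{m-2}Dv\cdot Dw .
\]
We integrate the last term by parts. The singular part of $\Delta v$ is nonpositive, so
\[
-\int\omega b\,Dv\cdot Dw\le Ca\int_E\omega\,\frac wd+C(1+K)\,a\osc u\,|E|\le Ca\int_E\omega\,\frac wd+C\kappa a^2|E| .
\]
Comparing $y$ with the competitor $2y-x$ gives $u(y)+ad\le u(2y-x)+2ad$. Hence
\[
w(x)=u(x)-u(y)-ad\le u(x)-2u(y)+u(2y-x)\le d\,Z_0(x).
\]
Since $\{|Du|>2a\}\cap Q_4\subset E\subset\{C\Gamma>a\}$, inequality \eqref{eq:Kato} becomes
\[
\int_{\{|Du|>2a\}}\omega|Du|^m\le\int_{Q_4\cap\{C\Gamma>a\}}\big(C\kappa\Gamma^m+C\omega\Gamma^{m-1}Z_0+C'F\big).
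\]
Multiply by $a^{P-m-1}$ and integrate over $a>a_0$.
\end{proof}

\begin{lemma}[Estimate of the second differences]\label{lem:second}
Let $\eta\in(0,\frac14)$. If $\kappa$ is small enough, depending only on $\eta,N,m,q,b_0,b_1$, then
\[
\int\omega Z_0^P\le C\eta\int_{Q_4}\Gamma^P+C'\mathcal R .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the envelope.}
We will choose $\theta$, then $\zeta$, then $\kappa$, all in $(0,\frac14)$. Put $\delta=\eta\theta$; we require $\zeta^\alpha\le\delta$. Let $\varsigma=\pm1$ be a fair random sign, and $Y$ an independent random vector with density $\phi$. For $x,y,h\in\R^N$, define
\[
\rho=|h|+\big(|h|^2+\theta^2|y-x|^2\big)^{1/2},\qquad\xi=\varsigma h+\zeta\rho Y,
\]
\[
W(x,y,h)=(1-\delta)\,\E\,u(y+\xi)+\delta u(x)-u(y).
\]
The points $y$ and $y+\xi$ lie in $B_{2\rho/\theta}(x)$. Let $Z(x)=\sup_{\rho>0}W^+/\rho$, the supremum being over $(y,h)$. Take $y=x+h$ with $|h|\le1$. Then $\rho\le3|h|$, and \eqref{eq:Morrey} gives
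\[
W\ge\tfrac12\big(u(x)-2u(x+h)+u(x+2h)\big)-C(\zeta^\alpha+\delta)|h|G(x).
\]
Hence $Z_0\le6Z+C\eta\Gamma$, and it suffices to estimate $Z$.

For $a\ge a_0$, set
\[
w(x)=\sup_{y,h}\{W(x,y,h)-a\rho\},\qquad E=\{w>0\}\cap Q_4=\{Z>a\}\cap Q_4 .
\]
Then $0\le w\le\osc u$, and only $\rho\le\osc u/a$ matters. We take $a_0$ so large that $2\rho/\theta\le\min(\frac12,\kappa/(1+K))$ for such $\rho$. Using $y-x$ and $h$ as parameters, we see that $w$ is Lipschitz continuous on $\overline{Q_8}$ and semiconvex in $x$. In the time-dependent case, $W\le\ell_0(|h|+\zeta\rho+\delta|y-x|)\le a\rho$ at $t=0$, so $w(\cdot,0)=0$. Thus Lemma~\ref{lem:int}(b) applies.

Let $(x,t)\in Q_8$ with $w(x,t)>0$, and let $(y,h)$ be a maximizer. Then $\rho>0$. From $a\rho<W$ and \eqref{eq:Morrey} we get
\begin{equation}\label{eq:level}
a<C'G(x),\qquad\text{and}\qquad a<C\eta\,G(x)\quad\text{if }h=0 .
\end{equation}
Indeed, if $h=0$ then $\rho=\theta|y-x|$ and $W\le C(\zeta^\alpha+\delta)|y-x|G(x)\le C\eta\rho\,G(x)$.

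\smallskip
\emph{Step 2: the Hamiltonian terms.}
Let $X=Du(y+\xi)$, $\ell=(\E|X|^m)^{1/m}$, $p=Du(y)$ and $\mathcal G=(1-\delta)\ell^m-|p|^m$. We claim that, for suitable $\theta$ and $\zeta$,
\begin{equation}\label{eq:gain}
\mathcal G\ge c\delta\ell^m+\theta a^m-C\theta\eta^{1-m}a^m\,\1_{\{h=0\}} .
\end{equation}
Since $|D_y\rho|\le\theta$, optimality in $y$ gives
\begin{equation}\label{eq:foc}
|p|\le(1-\delta)|\E X|+\theta(a+\zeta\ell)\le(1-\delta+\theta\zeta)\ell+\theta a .
\end{equation}
We use the convexity inequality $(r+r')^m\le(1-\frac\delta2)^{1-m}r^m+(\frac\delta2)^{1-m}r'^m$. We also have $(1-\frac\delta2)^{1-m}(1-\delta)^m\le(1-\delta)(1-\frac\delta2)^{m-1}$. If $\zeta$ is small in terms of $\delta$, these yield
\[
\mathcal G\ge2c_1\delta\ell^m-C_1\theta\eta^{1-m}a^m,
\]
with $c_1,C_1>0$ depending only on $m$. This proves \eqref{eq:gain} if $h=0$. It also proves it if $\ell\ge Ra$, where $R$ is defined by $c_1\eta R^m=1+C_1\eta^{1-m}$. Note that $R$ does not depend on $\theta$.

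Suppose now that $h\ne0$ and $\ell\le Ra$, and let $\zeta\le1/(2R)$. The radial derivative $\dot\rho$ of $\rho$ in $h$ is at least $1$. Optimality in $|h|$ gives
\[
(1-\delta)\,\E\Big[\varsigma X\cdot\frac h{|h|}\Big]=\dot\rho\,\big(a-(1-\delta)\zeta\,\E[X\cdot Y]\big)\ge\frac a2 .
\]
As $\E\varsigma=0$, it follows that $\E|X-\E X|\ge a/2$. For $|\bar p|\le Ra$, consider the convex function
\[
p'\mapsto|p'|^m-|\bar p|^m-m|\bar p|^{m-2}\bar p\cdot(p'-\bar p).
\]
It is nonnegative and vanishes at $\bar p$. By compactness and homogeneity, it is at least $c_Ra^m$ on the sphere $|p'-\bar p|=a/4$, for some $c_R>0$. So it is everywhere at least $c_Ra^{m-1}(4|p'-\bar p|-a)$. Taking $\bar p=\E X$, $p'=X$ and expectations, we obtain $\ell^m-|\E X|^m\ge c_Ra^m$. By \eqref{eq:foc}, $\mathcal G\ge(c_R-C_R\theta)a^m$. This gives \eqref{eq:gain} once $\theta$ is small in terms of $R$. We now fix $\theta$, and then $\zeta$.

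\smallskip
\emph{Step 3: the diffusion terms.}
Keep the optimal $h$ fixed. Let $V=w-\delta u$ and
\[
\Phi(x',y')=(1-\delta)\,\E\,u(y'+\varsigma h+\zeta\rho'Y)-a\rho',\qquad\rho'=|h|+\big(|h|^2+\theta^2|y'-x'|^2\big)^{1/2}.
\]
By the definition of $w$, the function $V(x')+u(y')-\Phi(x',y')$ is nonnegative and vanishes at $(x,y)$.

Within distance $\rho/4$ of $(x,y)$, we have $\rho/2\le\rho'\le2\rho$, and $\rho'$ is smooth with $|D\rho'|+\rho|D^2\rho'|\le C$. Put one derivative on $u$ and the other on the mollifying kernel. With \eqref{eq:level}, this gives $|D\Phi|+\rho|D^2\Phi|\le C'G(x)$ in that region. For $z,z'\in B$ with $|(z,z')|\ge\rho/4$, all the points at which $u$ is evaluated lie within distance $\min(4,C'|(z,z')|)$ of $x$. So \eqref{eq:Morrey} and \eqref{eq:level} give
\[
|\Phi(x+z,y+z')-\Phi(x,y)|\le C'G(x)|(z,z')| .
\]
In particular $|Dw|=|\delta Du+D_x\Phi|\le C'G$ a.e.\ on $\{w>0\}\cap Q_8$. Hence $\M_s|Dw|\le C'\Gamma$ on $Q_4$.

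At a.e.\ point of $E\cap Q_2$, Lemma~\ref{lem:coup} applies with $d=\rho/\theta$ and $J=C'G(x)$. Here $\Psi(z)=(1-\delta)\E\,u(y+\xi+z)-a\rho$. The density of $y+\xi$ satisfies the hypothesis of Lemma~\ref{lem:int}(a), with $d=2\rho/\theta$ and $J=C'$. Therefore
\[
\Lc_x\Psi(0)=(1-\delta)\E\,\Lc_xu(y+\xi)\ge(1-\delta)\E\,\Lc u(y+\xi)-C'\Gamma(x).
\]
Also $\partial_tw=\partial_tW$ at the maximizer. We conclude that
\begin{equation}\label{eq:Pw}
\Pc w(x)\le(1-\delta)\,\E\,\Pc u(y+\xi)+\delta\,\Pc u(x)-\Pc u(y)+C'\Gamma(x).
\end{equation}

\smallskip
\emph{Step 4: integration.}
In \eqref{eq:Pw}, use the upper bound in \eqref{eq:ineq} at $y+\xi$ and $x$, and the lower bound at $y$. The zero order terms add up to $-\lambda W\le0$. The gradient term at $x$ is nonpositive, since $\kappa<b_0$. Moreover $\E\,g(y+\xi)\le C'\M g(x)$ and $|p|\le\ell+a$, and $b$ differs from $b(x)$ by at most $\kappa$ at all these points. Thus
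\[
\Pc w\le-b(x)\mathcal G+C\kappa(\ell^m+a^m)+C'F .
\]
Take $\kappa\le c\delta$ with $c$ small. By \eqref{eq:gain} and \eqref{eq:level},
\[
\Pc w\le-\tfrac12b_0\theta a^m+C\theta\eta^{1-m}a^m\1_{\{C\eta\Gamma>a\}}+C'F\qquad\text{a.e. in }E\cap Q_2 .
\]
Apply Lemma~\ref{lem:int}(b) and divide by $\theta$. Since $E\subset\{C'\Gamma>a\}$,
\[
a^m\int_{\{Z>a\}}\omega\le C\eta^{1-m}a^m\,\big|Q_4\cap\{C\eta\Gamma>a\}\big|+C'\int_{Q_4\cap\{C'\Gamma>a\}}F .
\]
Multiplying by $a^{P-m-1}$ and integrating over $a>a_0$, we get
\[
\int\omega Z^P\le C\eta^{P-m+1}\int_{Q_4}\Gamma^P+C'\mathcal R .
\]
Since $P>m$, the lemma follows.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
We have $\Gamma^{P-1}Z_0\le\eta^{1/P}\Gamma^P+\eta^{1/P-1}Z_0^P$. So Lemmas~\ref{lem:grad} and~\ref{lem:second} give
\[
\|Du\|_{P,1}^P\le C(\kappa+\eta^{1/P})\|Du\|_{P,16}^P+C'\mathcal R .
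\]
Choose $\eta$, and then $\kappa$, so that the first coefficient is at most $\varepsilon/2$. Neither choice depends on $K$. By H\"older's inequality and the maximal theorem in $L^q$,
\[
\mathcal R\le C\big(\|g\|_{q,16}+\Lambda+\|Du\|_{P,16}\big)\|Du\|_{P,16}^{P-m}+a_0^P .
\]
As $m>1$, Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sob}(i)]
Let $\varepsilon=\varepsilon(N,m,q)$ be chosen below, and let $\kappa$ be given by Proposition~\ref{prop:unit}. By (H0)--(H1), there are a Lipschitz function $\tilde b$ with values in $[b_0,b_1]$ and a constant $\Lambda_0$ such that
\[
\big|H(x,p)-\tilde b(x)|p|^m\big|\le\tfrac\kappa2|p|^m+\Lambda_0 .
\]
We enlarge $K$ so that $\operatorname{Lip}\tilde b\le K$. In the rest of this proof, $C$ may depend on all the data listed in the theorem.

Suppose $B_{16r}(x_0)\subset B_2$. Put $\mu=r^{1/(m-1)}\le1$ and $u_r(x,t)=\frac\mu r\,u(x_0+rx,r^2t)$. Multiplying \eqref{eq:par} by $\mu^m$ gives an equation for $u_r$ with discount $r^2\lambda$, matrix $A(x_0+rx)$, drift $r\beta$ and Hamiltonian $\mu^mH(x_0+rx,p/\mu)$. The jumps with $|z|<r$ give the image of $r^2\nu_{x_0+rx}|_{B_r}$ under $z\mapsto z/r$. This family is concentrated on $B$ and satisfies (L1) and (L3) with the same constants. By (L1), the jumps with $|z|\ge r$ contribute at most $K\osc u_r+K|Du_r|$ in absolute value. Hence $u_r$ satisfies \eqref{eq:ineq}, with $g$ the rescaled $\mu^mf^+$ and
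\[
\Lambda=C\big(1+\|f^-\|_{\infty,2}+(1+|\beta|)\osc u_r\big).
\]
Write $e(x,r)=\int_{B_r(x)\times(0,T)}|Du|^P$. Scaling back, Proposition~\ref{prop:unit} gives
\[
e(x_0,r)\le\varepsilon\,e(x_0,16r)+Cr^{-k}\Theta^P,\qquad k=k(N,m,q).
\]
We conclude by a standard absorption argument. Let $\Xi$ be the supremum of $r^ke(x,r)$ over the balls with $B_{32r}(x)\subset B_2$; it is finite. For such a ball, $B_{16r}(x)$ is covered by $C(N)$ admissible balls of radius $r/2$. So $\Xi\le C(N)2^k\varepsilon\,\Xi+C\Theta^P$. Choosing $\varepsilon$ with $C(N)2^k\varepsilon=\frac12$, we get $\Xi\le C\Theta^P$. Finally, cover $B_1$ by admissible balls of radius $1/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ} for $q>N/m$]
By periodicity, the jumps with $|z|\ge1$ can be reduced modulo $\Z^N$. After changing $\beta$, we may thus assume that $\nu$ has bounded support and that $\Lc u=\Tr(AD^2u)+\beta\cdot Du+\int\Rem_zu\,\nu(dz)$.

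Fix $\mu>0$ and let $u_n(x,t)=\frac\mu n\,u(nx,\mu^{m-1}nt)$. This function solves an equation of the same form, whose right-hand side is the rescaled $\mu^mf$. Its matrix is $\mu^{m-1}A/n$ and its drift is $\mu^{m-1}\beta$. Its L\'evy measure is concentrated on $B$ for large $n$, and has second moment $\mu^{m-1}n^{-1}\int|z|^2\nu(dz)$. So for large $n$, (L1) and (L3) hold with $K=\gamma=1$ and $\sigma=\frac32$. Moreover $\osc u_n\to0$. Applying Theorem~\ref{thm:Sob}(i) and letting $n\to\infty$, we obtain
\[
\mu\|Du\|_{L^{mq}}\le C(N,m,q)\big(1+\mu\|f\|_{L^q}^{1/m}\big).
\]
Divide by $\mu$ and let $\mu\to\infty$. The bound on the linear part follows from the equation.
\end{proof}

\section{Proof of Lipschitz regularity -- Theorem~\ref{thm:Lip}}\label{sec:Lip}

In this section we assume (L1)--(L3) and (H0), and $f\in{\rm BUC}(\R^N)$. Write $\langle x\rangle_r=(r^2+|x|^2)^{1/2}$. To localize, we use $\psi_\varepsilon(y)=\psi(\varepsilon y)$. Here $\psi\ge0$ is smooth, $\psi(0)=0$, and outside $B$ the function $\psi$ is a constant so large that the suprema below are attained. By (L1)--(L2), $D\psi_\varepsilon$ and $\I\psi_\varepsilon$ tend to zero uniformly as $\varepsilon\to0$.

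\begin{lemma}[Viscosity inequality at several points]\label{lem:visc}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq:stat}. Let $\mu_i,L_i>0$ and $r_i\ge0$ for $1\le i\le n$. Suppose that
\[
\sum_i\mu_i\big(u(x_i)-L_i\langle x_i-y\rangle_{r_i}\big)-v(y)-\psi_\varepsilon(y)
\]
attains its maximum at $(\bar x_1,\dots,\bar x_n,\bar y)$, with $d_i=\langle\bar x_i-\bar y\rangle_{r_i}\in(0,1]$. Put $p_i=L_i(\bar x_i-\bar y)/d_i$ and $p=\sum_i\mu_ip_i-D\psi_\varepsilon(\bar y)$. Then
\begin{multline*}
\sum_i\mu_i\big(\lambda u(\bar x_i)+H(\bar x_i,p_i)-f(\bar x_i)\big)-\big(\lambda v(\bar y)+H(\bar y,p)-f(\bar y)\big)\\
\le C(K,\sigma)\sum_i\mu_i(L_i+\osc u)\,d_i^\tau+\I\psi_\varepsilon(\bar y).
\end{multline*}
\end{lemma}

\begin{proof}
Freezing all variables but one gives test functions for $u$ at $\bar x_i$ and for $v$ at $\bar y$, with gradients $p_i$ and $p$. In the corresponding inequalities, the integrals over $B_\delta$ vanish as $\delta\to0$. Let $J_i(z)$ and $J_0(z)$ be the integrands over $B_\delta^c$ at $\bar x_i$ and $\bar y$. Let $J_\psi(z)$ be the integrand of $\I\psi_\varepsilon(\bar y)$. We claim that, for all $\chi_0,\dots,\chi_n\in\{0,1\}$,
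\[
\sum_i\mu_i\chi_iJ_i-\chi_0J_0\le\chi_0J_\psi+\sum_i\mu_i|\chi_i-\chi_0|\Big(CL_i\min\Big(\frac{|z|^2}{d_i},|z|\Big)\1_B+\osc u\,\1_{B^c}\Big).
\]
For $z\in B$, compare the maximum with the value at the points $\bar x_i+\chi_iz$, $\bar y+\chi_0z$. For $z\notin B$, shift all the points by $\chi_0z$ and use $|J_i|\le\osc u$.

Let $k_i$ and $k_0$ be the densities of $\nu_{\bar x_i}$ and $\nu_{\bar y}$ with respect to the sum of these $n+1$ measures. Take $\chi_i=\1_{\{k_i(z)>\vartheta\}}$ and integrate over $\vartheta\in(0,1)$. Then $\chi_i$ is replaced by $k_i$, and $|\chi_i-\chi_0|$ by $|k_i-k_0|$. Integrate over $z\in B_\delta^c$, use \eqref{eq:TV} and (L3), and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lip}]
Increasing $\sigma$ if necessary, we may assume that $\tau$ does not exceed $\tau'$ or the H\"older exponent of $f$. Let $O=1+\osc u$ and
\[
\mathcal D(L)=\sup_{x,y}\{u(x)-u(y)-L|x-y|\}\in[0,O].
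\]
Let $L=C_*O$, with $C_*$ large, and $L_k=L(2-2^{-k\tau/2})$ for $k\ge0$. We prove by induction that
\begin{equation}\label{eq:ind}
\mathcal D(L_k)\le3^{1-k}O .
\end{equation}
This implies $\mathcal D(2L)=0$, which is the theorem.

The bound is clear for $k=0,1$. Assume it for $k-1$ and $k$. For $0<r\le3^{-k}O/L$, let $(\bar x_1,\bar x_2,\bar y)$ maximize
\begin{equation}\label{eq:three}
\tfrac34\big(u(x_1)-L_{k+1}|x_1-y|\big)+\tfrac14\big(u(x_2)-L_k\langle x_2-y\rangle_r\big)-u(y)-\psi_\varepsilon(y).
\end{equation}
Put $d_1=|\bar x_1-\bar y|$ and $d_2=\langle\bar x_2-\bar y\rangle_r$. Replacing $\bar x_i$ by $\bar y$ shows that $u(\bar x_i)\ge u(\bar y)$, and that
\[
L_k(d_i-r)\le u(\bar x_i)-u(\bar y)\le\mathcal D(L_{k-1})+L_{k-1}d_i .
\]
Since $2^{1+\tau/2}<3$, it follows that
\[
d_i\le\frac{\mathcal D(L_{k-1})+2Lr}{L_k-L_{k-1}}\le\frac{C\,2^{-k}}{C_*}\le1 .
\]

Suppose $d_1>0$. Then Lemma~\ref{lem:visc} applies with $v=u$. The zero order terms are nonnegative, and $|p_1|=L_{k+1}$, $|p_2|\le L_k$. By (H2), if $C_*\ge R_0$,
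\[
\tfrac34H(\bar y,p_1)+\tfrac14H(\bar y,p_2)-H\big(\bar y,\tfrac34p_1+\tfrac14p_2\big)\ge\tfrac{c_H}4L_{k+1}^{m-2}(L_{k+1}-L_k)^2\ge cL^m2^{-k\tau}.
\]
With (H0), (H3) and the H\"older continuity of $f$, the lemma gives
\[
cL^m2^{-k\tau}\le CL^m(d_1^\tau+d_2^\tau)+o_\varepsilon(1)\le CC_*^{-\tau}L^m2^{-k\tau}+o_\varepsilon(1).
\]
Here $c$ and $C$ do not depend on $k$ or $C_*$. We fix $C_*$ so large that this is impossible for small $\varepsilon$.

Therefore $\bar x_1=\bar y$, and the maximum of \eqref{eq:three} is at most $\frac14\mathcal D(L_k)$. Taking $x_2=y$ shows that it is at least $\frac34\mathcal D(L_{k+1})-\frac14L_kr-o_\varepsilon(1)$. Letting $\varepsilon\to0$ and then $r\to0$, we get $\mathcal D(L_{k+1})\le\frac13\mathcal D(L_k)$. This proves \eqref{eq:ind}.
\end{proof}

To extend the Sobolev estimate to viscosity solutions, we need a comparison principle. The next lemma is a variant of the main result of \cite{CLLTcomp}, and uses the same convexity device.

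\begin{lemma}\label{lem:comp}
Assume also {\rm(H1)--(H2)}. Then every viscosity solution of \eqref{eq:stat} is uniformly continuous. If $\lambda>0$, every subsolution $u$ lies below every supersolution $v$.
\end{lemma}

\begin{proof}
Fix $\mu\in[\frac34,1)$. For large $L$ and $0\le r\le1/L$, let $(\bar x,\bar y)$ maximize
\[
\mu\big(u(x)-L\langle x-y\rangle_r\big)-v(y)-\psi_\varepsilon(y).
\]
Then $\langle\bar x-\bar y\rangle_r\le(1+\osc u)/L$. If $|\bar x-\bar y|>r$, then $L/2\le|p_1|\le L$ in Lemma~\ref{lem:visc}. By (H1), $\mu H(\bar x,p_1)-H(\bar y,p)\ge c(\mu-\mu^m)L^m$ for large $L$, while all the other terms are $O(L)$. So there is $L=L_\mu$, independent of $r$ and of small $\varepsilon$, for which $|\bar x-\bar y|\le r$.

If $u=v$ is a solution, take $r=0$ and let $\varepsilon\to0$. We get $u(x)-u(y)\le L_\mu|x-y|+2(1-\mu)\|u\|_\infty$. Since $\mu$ is arbitrary, $u$ is uniformly continuous.

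In general, apply Lemma~\ref{lem:visc} with $r>0$, and let $\varepsilon\to0$ and then $r\to0$. This gives
\[
\lambda\sup(\mu u-v)\le(1-\mu)\|f\|_\infty+\sup_{x,p}\big(H(x,\mu p)-\mu H(x,p)\big).
\]
As $\mu\to1$, the upper limit of the right-hand side is at most $0$. This follows from (H2) with $p'=0$ for $|p|\ge R_0$, and from (H0) for $|p|\le R_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sob}(ii)]
By Lemma~\ref{lem:comp}, $u\in{\rm BUC}(\R^N)$. We may assume $\lambda>0$: otherwise, add $\lambda'u$ to both sides and let $\lambda'\to0$ at the end. Let $H_n$ and $f_n$ be mollifications of $H$ and $f$ at scale $1/n$. The $H_n$ satisfy (H0)--(H1) uniformly in $n$. Let $\I_n$ be defined by the restrictions of $\nu_x$ to $B_{1/n}^c$. These satisfy (L1)--(L3) with the same constants, and $\I_n$ is bounded from $C_b^{1,\gamma/2}$ to $C_b^{0,\gamma/2}$.

The equation
\[
\lambda u_n-\tfrac1n\Delta u_n-\I_nu_n+H_n(x,Du_n)=f_n
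\]
has a solution in $C_b^{2,\gamma/2}(\R^N)$. To see this, apply the method of continuity with right-hand sides $\vartheta f_n+(1-\vartheta)H_n(\cdot,0)$, $\vartheta\in[0,1]$, starting from the zero solution. The linearized operators are invertible by the maximum principle and Schauder theory. The maximum principle bounds the solutions, uniformly in $\vartheta$ and $n$. Part (i), with a large exponent, then bounds the nonlinear and nonlocal terms in $L^q$ on all unit balls. Interior $W^{2,q}$ and Schauder estimates give a bound in $C_b^{2,\gamma/2}$, uniform in $\vartheta$.

By part (i) and Morrey's inequality, $(u_n)$ is equicontinuous. By stability \cite{BI}, every locally uniform limit is a viscosity solution of \eqref{eq:stat}. So $u_n\to u$ locally uniformly, by Lemma~\ref{lem:comp}.

Finally, move the jumps with $|z|\ge1$ to the right-hand side of the equation for $u_n$. By (L2), their contribution converges uniformly on $B_2$ to a function bounded by $K\osc u$. The remaining operator, on $B_2$, sees only the values of $u_n$ on $B_3$. So part (i) applies with $\osc_{B_3}u_n$ in place of $\osc u_n$. Let $n\to\infty$ and use weak lower semicontinuity.
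\end{proof}

\section{Failure of the uniform estimate for small exponents}\label{sec:cex}

We prove the last assertion of Theorem~\ref{thm:univ}. Let $1<q\le N/m$, so that $1<P=mq\le N$. The example is a row of wells which differ only away from their centres.

\smallskip
\emph{Step 1: the two profiles.}
Let $m'=m/(m-1)$. The function $U_0(x)=(m')^{-m'}(1-|x|)_+^{m'}$ is $C^1$ away from the origin, and satisfies $|DU_0|^m=U_0$ there. Fix $n\ge2$. Points have zero $P$-capacity. So there is $\chi\in C_c^\infty(B_{1/2})$, with $0\le\chi\le1$ and $\chi=1$ near $0$, such that
\[
\int\big(\chi^q+|D\chi|^P\big)\le n^{-q}.
\]
Modify $U_0$ in a small ball where $\chi=1$, to obtain a nonnegative $C^1$ function $U$ with $U+|DU|\le C$. Put $V=\chi U$. Then
\[
0\le U-V\le|DU|^m,\qquad |DU|^m-U+V\le C\chi .
\]

\emph{Step 2: the equation.}
Let $u$ be the $4n\Z^N$-periodic extension of
\[
-U(x)-\sum_{j=1}^{n-1}V(x-4je_1),
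\]
and consider the L\'evy generator
\[
\Lc u(x)=\frac1n\sum_{j=1}^{n-1}\big(u(x+4je_1)-u(x)\big).
\]
Set $f=-\Lc u+|Du|^m$. For $x\in B$ and $1\le j<n$,
\[
f(x)=|DU|^m-(U-V)+\tfrac1n(U-V),\qquad f(x+4je_1)=|DV|^m+\tfrac1n(U-V),
\]
with the right-hand sides evaluated at $x$. On the rest of a period cell, $f=0$. Hence $f\ge0$, and on one cell
\[
\int f^q\le Cn^{1-q},\qquad\int|Du|^{mq}\ge\int_{B\setminus B_{1/2}}U_0^q=c>0 .
\]

\emph{Step 3: smoothing.}
Let $u_\epsilon$ be mollifications of $u$. They converge to $u$ in $C^1$, so $f_\epsilon=-\Lc u_\epsilon+|Du_\epsilon|^m$ converges uniformly to $f$. Put $\lambda_\epsilon=\|f_\epsilon-f\|_\infty$ and $\tilde u_\epsilon=u_\epsilon+1+\|u\|_\infty\ge1$. Then
\[
\lambda_\epsilon\tilde u_\epsilon-\Lc\tilde u_\epsilon+|D\tilde u_\epsilon|^m=f_\epsilon+\lambda_\epsilon\tilde u_\epsilon\ge0,
\]
and the right-hand side converges uniformly to $f$. The rescaling $\tilde u_\epsilon(4nx)/(4n)$ makes the period equal to one. It changes the generator and the discount, but not the ratio of the two norms. A uniform constant $C_0$ in Theorem~\ref{thm:univ} would therefore give $c\le C_0^qCn^{1-q}$ for all $n$, which is false because $q>1$. \qed

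\end{document}
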